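\documentclass[10pt,conference]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algpseudocode}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{prb}[thm]{Problem}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{remark}
\newtheorem{exl}[thm]{Example}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\numberwithin{equation}{section}

\begin{document}

\title{Computing Multiplicities of Lie Group \\
Representations by Repeated Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Christandl, Doran and Walter proved that branching multiplicities for a
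fixed homomorphism of compact connected Lie groups can be computed in
polynomial time. We give a short proof of their theorem from the Weyl
character formula. The algorithm writes down the Weyl numerator with one
extra variable, repeatedly multiplies it by a fixed polynomial and halves
the exponents, and returns the constant term. The number of terms stays
bounded, so the running time is quadratic. The proof uses no polytopes,
partition functions or infinite series, and it treats all groups and
homomorphisms alike.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An irreducible representation of a group usually becomes reducible on a
subgroup. The multiplicities that arise in this way include the Kostka,
Littlewood--Richardson, Kronecker and plethysm coefficients, and their
complexity is of interest in combinatorics, quantum information and
geometric complexity theory (see \cite{CHPPW} for a recent account). We
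consider the case in which the groups are fixed and the representations
vary:

\begin{prb}[Subgroup Restriction Problem]
\label{prb:main}
Fix compact connected Lie groups $H$ and $G$ and a homomorphism
$f\colon H\to G$. Given highest weights $\lambda$ of $G$ and $\mu$ of $H$,
with coordinates written in binary, compute the number $m^\lambda_\mu$ of
copies of the irreducible representation $V_{H,\mu}$ in $V_{G,\lambda}$,
where $H$ acts through $f$.
\end{prb}

The main theorem of Christandl, Doran and Walter \cite[Theorem~I.2]{CDW}
states that this can be done in polynomial time. We give a new proof, with
an explicit exponent:

\begin{thm}
\label{thm:main}
For every $f$, Problem~\ref{prb:main} is solved by a deterministic
algorithm that uses $O(L^2)$ bit operations on inputs of length $L$.
\end{thm}

\begin{cor}
For every $f$, one can decide in polynomial time whether
$m^\lambda_\mu>0$.
\end{cor}

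Earlier approaches have two stages: they convert the multiplicity into
finitely many counts of lattice points, and then they count. For the first
stage, \cite{CDW} splits off the center of $G$ and uses a polyhedral model
of weight multiplicities \cite{BGR,Bliem}, which in general rests on
Littelmann's patterns \cite{Littelmann}. As noted in \cite{CDW}, one can
also start from Kostant's formula \cite{Kostant}. The obstacle there is that
a root of $G$ may restrict to zero on the maximal torus of $H$. The Weyl
denominator then vanishes, and the restricted partition function takes
infinite values. Heckman's branching formula \cite[Lemma~3.1]{Heckman}
overcomes this by means of adapted positive roots and the dimension formula
for the centralizer of the torus. Baldoni and Vergne \cite{BV} evaluate a
formula of Kostant type by iterated residues.

For the second stage, \cite{CDW} invokes Barvinok's algorithm
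\cite{Barvinok} or, alternatively, the piecewise quasi-polynomiality of
parametric lattice-point counts. Barvinok's algorithm can now be replaced by
that of Xin and Zhang \cite{XZ}. Since the constraint matrix is fixed,
lighter tools also suffice, such as the automata of Boigelot and Latour
\cite{BL} or the recent dynamic program of Dadush, D\"urr, Hamm, Schmidt and
W\k{e}grzycki \cite{DDHSW}. Combining one of these last two with the formula
of \cite{CDW} or \cite{Heckman} is the shortest route to the theorem that we
can assemble from the literature.

\bigskip

Our proof dispenses with the conversion and works on the Weyl formula
itself. It has three steps. First, we show how to obtain the constant term
of a polynomial $S$ at $t=1$ from a multiple $P=QS$ by repeatedly halving
exponents (Proposition~\ref{prp:halving}). No division takes place, so it
does not matter whether $Q$ vanishes at $t=1$. Second, we observe that the
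Weyl formula, with $t$ recording the depth of a weight, is an identity
$P=QS$ of just this kind (Theorem~\ref{thm:formula}). Third, we check that
halving keeps the number of terms bounded (Lemma~\ref{lem:size}). Only
textbook facts about compact groups are assumed.

The individual devices are not new. The halving step is a multivariate form
of the one used by Bostan and Mori \cite{BM} for linear recurrences, and it
is the polynomial counterpart of counting digit by digit \cite{BL}; see also
\cite{DDHSW}. Rounding down while halving is how automata treat linear
inequalities \cite{BC}. The variable $t$ is the classical principal grading.
Our contribution is the observation that, applied together to the Weyl
formula, these devices make the polyhedral model, the analysis of the
centralizer and the counting subroutine unnecessary.

\bigskip

As in \cite{CDW}, the theorem applies to the Kronecker coefficients
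$g_{\lambda,\mu,\nu}$ of Young diagrams with a bounded number of rows. Here
the method also shows how the cost depends on that number:

\begin{prp}
\label{prp:kronecker}
Let $d,k\geq2$. For Young diagrams with $k$ boxes and at most $d$ rows,
$g_{\lambda,\mu,\nu}$ can be computed with $d^{O(d)}(\log k)^2$ bit
operations.
\end{prp}

Pak and Panova \cite{PP} obtained $(d\log k)^{O(d^3\log d)}$ from Barvinok's
algorithm. A bound like ours also results from applying \cite{DDHSW} to the
formula for Kronecker coefficients in \cite{CDW}, so we present it only as
an illustration. We do not revisit the polytope formula or the asymptotic
results of \cite{CDW}.

\section{Preliminaries}
\label{sec:prelim}

We recall what we need from \cite[Chapters IV and V]{Knapp}. Let $G$ be a
compact connected Lie group with maximal torus $T_G$, weight lattice
$\Lambda^*_G$, Weyl group $W_G$ and positive roots $R_{G,+}$. With $\rho$
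half the sum of the positive roots, put
$w\cdot\lambda=w(\lambda+\rho)-\rho$, which lies in $\Lambda^*_G$ whenever
$\lambda$ does. The character of a finite-dimensional representation $V$ is
the element $\ch V=\sum_\beta m_V(\beta)e^\beta$ of the group ring
$\ZZ[\Lambda^*_G]$, where $m_V(\beta)$ is the dimension of the
$\beta$-weight space. We write $\CT$ for the constant term, that is, the
coefficient of the monomial $1$.

Every weight of $V_{G,\lambda}$ is $\lambda$ minus a sum of positive roots.
With $\Delta_G=\prod_{\alpha\in R_{G,+}}(1-e^{-\alpha})$, the \emph{Weyl
character formula} reads
\begin{equation}
\label{eq:weyl}
  \Delta_G\,\ch V_{G,\lambda}
  =\sum_{w\in W_G}\det(w)\,e^{w\cdot\lambda}.
\end{equation}
Let $h\colon\Lambda^*_G\to\ZZ$ be the pairing with the sum of the positive
coroots. It takes the value $2$ on each simple root, so $h(\alpha)>0$ for
all $\alpha\in R_{G,+}$.

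The same notation is used for $H$. Conjugating $f$ does not change the
multiplicities, so we may assume that $f(T_H)\subseteq T_G$. Composition
with $f$ then defines a homomorphism
$F^*\colon\Lambda^*_G\to\Lambda^*_H$, and a vector of weight $\beta$ for $G$
has weight $F^*\beta$ for $H$. The positive roots of the two groups are
chosen independently.

The following consequence of \eqref{eq:weyl} is classical (cf.\
\cite{Steinberg}); it is the finite difference formula of \cite{CDW}.

\begin{lem}
\label{lem:extract}
The multiplicity of $V_{H,\mu}$ in a finite-dimensional $H$-representation
$V$ is $\CT(e^{-\mu}\Delta_H\ch V)$.
\end{lem}
\begin{IEEEproof}
By additivity we may take $V=V_{H,\nu}$. By \eqref{eq:weyl} for $H$, the
constant term is the sum of $\det(w)$ over all $w\in W_H$ with
$w(\nu+\rho)=\mu+\rho$. Both $\nu+\rho$ and $\mu+\rho$ are strictly
dominant, so this equation holds only for $w=1$ and $\nu=\mu$.
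\end{IEEEproof}

\section{The Halving Formula}
\label{sec:halving}

Let $\Lambda\cong\ZZ^r$ be a lattice. We work in the ring
$\ZZ[\Lambda][t]$, whose monomials are the $e^\delta t^k$ with
$\delta\in\Lambda$ and $k\geq0$, and we write $[e^\delta t^k]S$ for a
coefficient of $S$. The \emph{halving operator} $E$ is the additive map
given by
\begin{equation*}
  E(e^\delta t^k)=
  \begin{cases}
    e^{\delta/2}\,t^{\lfloor k/2\rfloor} & \text{if }\delta\in2\Lambda,\\
    0 & \text{otherwise.}
  \end{cases}
\end{equation*}
Fix monomials $z_1,\dots,z_s$, each divisible by $t$, and put
\begin{equation*}
  Q=\prod_{i=1}^s(1-z_i),\qquad K=\prod_{i=1}^s(1+z_i).
\end{equation*}
To any $P\in\ZZ[\Lambda][t]$ we attach the sequence
\begin{equation}
\label{eq:iteration}
  P_0=P,\qquad P_{j+1}=E(KP_j).
\end{equation}

\begin{prp}
\label{prp:halving}
Suppose that $P=QS$ with $S\in\ZZ[\Lambda][t]$. Then, for all $n\geq0$,
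\begin{equation}
\label{eq:halving}
  \CT P_n=\sum_{0\leq k<2^n}[e^0t^k]S.
\end{equation}
In particular, $\CT P_n=\CT(S|_{t=1})$ if $2^n>\deg_tP$.
\end{prp}
\begin{IEEEproof}
For a monomial $z$ and any polynomial $U$ we have $E(z^2U)=zE(U)$, as one
sees by taking $U$ to be a monomial. Hence $E((1-z^2)U)=(1-z)E(U)$. Since
$KQ=\prod_i(1-z_i^2)$, applying this once for each factor gives
\begin{equation*}
  E(KQU)=Q\,E(U).
\end{equation*}
By induction, $P_n=Q\,E^n(S)$. As $Q\equiv1\pmod t$, it follows that
$\CT P_n=\CT E^n(S)$. Now $E^n$ sends $e^\delta t^k$ to $1$ if $\delta=0$
and $k<2^n$, and otherwise to zero or to a nonconstant monomial. This proves
\eqref{eq:halving}. Finally, $\deg_tS\leq\deg_tP$, because the leading
coefficient of $Q$ in $t$ is a unit of $\ZZ[\Lambda]$.
\end{IEEEproof}

\section{Multiplicities as Constant Terms}
\label{sec:formula}

We now take $\Lambda=\Lambda^*_H$, with one monomial
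\begin{equation*}
  z_\alpha=e^{-F^*\alpha}\,t^{h(\alpha)}\qquad(\alpha\in R_{G,+})
\end{equation*}
for each positive root of $G$. The resulting $Q$ and $K$ do not depend on
$\lambda$ or $\mu$.

\begin{thm}
\label{thm:formula}
For highest weights $\lambda$ of $G$ and $\mu$ of $H$, let
\begin{equation}
\label{eq:P}
  P=e^{-\mu}\Delta_H\sum_{w\in W_G}\det(w)\,
    e^{F^*(w\cdot\lambda)}\,t^{h(\lambda-w\cdot\lambda)}.
\end{equation}
Then $P\in\ZZ[\Lambda^*_H][t]$, and $m^\lambda_\mu=\CT P_n$ whenever
$2^n>\deg_tP$.
\end{thm}
\begin{IEEEproof}
Put
\begin{equation*}
  S=e^{-\mu}\Delta_H\sum_\beta m_{V_{G,\lambda}}(\beta)\,
    e^{F^*\beta}\,t^{h(\lambda-\beta)}.
\end{equation*}
This is a polynomial in $t$, since $\lambda-\beta$ is a sum of positive
roots for every weight $\beta$ that occurs. At $t=1$ the sum over $\beta$ is
the character of $V_{G,\lambda}$ as an $H$-representation, so
$\CT(S|_{t=1})=m^\lambda_\mu$ by Lemma~\ref{lem:extract}.

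The substitution $e^\beta\mapsto e^{F^*\beta}t^{-h(\beta)}$ is a ring
homomorphism $\ZZ[\Lambda^*_G]\to\ZZ[\Lambda^*_H][t,t^{-1}]$ that sends
$\Delta_G$ to $Q$. Apply it to \eqref{eq:weyl} and multiply both sides by
$e^{-\mu}\Delta_H\,t^{h(\lambda)}$. The result is $QS=P$, and
Proposition~\ref{prp:halving} finishes the proof.
\end{IEEEproof}

\begin{exl}
Let $G=\SU(2)$ and let $H$ be trivial, so that the Weyl denominator
restricts to zero. Here $Q=1-t^2$ and $K=1+t^2$. For the adjoint
representation, $P_0=1-t^6$, and
\begin{align*}
  P_1&=1+t-t^3-t^4,\\
  P_2&=2+t-2t^2-t^3,\\
  P_3&=3-3t^2.
\end{align*}
The constant term of $P_3$ is the dimension $3$, as it should be.
\end{exl}

\section{The Polynomial-Time Algorithm}
\label{sec:algorithm}

We represent weights by their coordinates in fixed $\ZZ$-bases of
$\Lambda^*_G$ and $\Lambda^*_H$. Coordinates in any other fixed rational
basis, such as fundamental weights together with central characters, are
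converted to these in linear time. A polynomial is stored as the list of its
nonzero terms, with coefficients and exponents in binary. The roots, the
action of $W_G$, the maps $F^*$ and $h$, and the polynomials $\Delta_H$ and
$K$ depend only on $f$ and are built into the algorithm.

\begin{alg}
\label{alg:main}
On input $\lambda$ and $\mu$, the following procedure returns
$m^\lambda_\mu$:
\begin{algorithmic}
  \State $P\gets$ the polynomial \eqref{eq:P}
  \State $n\gets$ the least integer $n\geq0$ with $2^n>\deg_tP$
  \For{$j=1,\dots,n$}
    \State $P\gets E(KP)$
  \EndFor
  \State \textbf{return} $\CT P$
\end{algorithmic}
\end{alg}

Correctness is Theorem~\ref{thm:formula}. To bound the running time, we
return to the setting of Section~\ref{sec:halving}. We regard the exponent
$(\delta,k)$ of a monomial as a point of $\ZZ^{r+1}$ with the maximum norm,
and we write $\|P\|_1$ for the sum of the absolute values of the
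coefficients of $P$.

\begin{lem}
\label{lem:size}
Suppose that $P$ has at most $M$ terms and that all exponents of $K$ have
norm at most $D$. Then every exponent of $P_j$ is within distance $D+1$ of
$p/2^j$ for some exponent $p$ of $P$. In particular, $P_j$ has at most
$M(2D+3)^{r+1}$ terms. Moreover, $\|P_j\|_1\leq2^{sj}\|P\|_1$.
\end{lem}
\begin{IEEEproof}
The first claim is clear for $j=0$. An exponent of $P_{j+1}$ has the form
$(a+b-c)/2$, where $a$ is an exponent of $P_j$, $b$ is an exponent of $K$,
and $c\in\{(0,0),(0,1)\}$ accounts for rounding. If $a$ is within $D+1$ of
$p/2^j$, then this point is within
\begin{equation*}
  \tfrac12\bigl((D+1)+D+1\bigr)=D+1
\end{equation*}
of $p/2^{j+1}$. A ball of radius $D+1$ contains at most $(2D+3)^{r+1}$
integer points, which gives the second claim. The last holds because
$\|K\|_1=2^s$ and $E$ does not increase $\|\cdot\|_1$.
\end{IEEEproof}

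\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
The polynomial \eqref{eq:P} is a signed sum of $|W_G|\,2^{|R_{H,+}|}=O(1)$
monomials whose exponents are fixed affine functions of $(\lambda,\mu)$. It
can therefore be written down in time $O(L)$, and $n=O(L)$. By
Lemma~\ref{lem:size}, each of $P_0,\dots,P_n$ has $O(1)$ terms, with
exponents and coefficients of $O(L)$ bits. One pass through the loop thus
consists of $O(1)$ additions, comparisons, shifts and multiplications by
constants, applied to integers of $O(L)$ bits. It costs $O(L)$ bit
operations, and the total is $O(L^2)$.
\end{IEEEproof}

\section{Kronecker Coefficients}
\label{sec:kronecker}

Let $H=\U(d)^3$ act on $V=\CC^d\otimes\CC^d\otimes\CC^d$, and let
$\lambda,\mu,\nu$ be Young diagrams with $k$ boxes and at most $d$ rows. By
Schur--Weyl duality, $g_{\lambda,\mu,\nu}$ is the multiplicity of
$V_{H,(\lambda,\mu,\nu)}$ in $\Sym^kV$ (see, e.g., \cite[\S1]{BV}). For
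fixed $d$ this is an instance of Problem~\ref{prb:main} with $G=\U(d^3)$.
When $d$ varies, it is better to replace the Weyl formula for $G$ by the
generating series of the symmetric powers.

\begin{IEEEproof}[Proof of Proposition~\ref{prp:kronecker}]
Take $\Lambda=\Lambda^*_H=\ZZ^{3d}$ and $z_i=e^{\beta_i}t$, where
$\beta_1,\dots,\beta_{d^3}\in\{0,1\}^{3d}$ are the weights of $V$. Then
$1/Q=\sum_{j\geq0}t^j\ch\Sym^jV$. Put
\begin{equation*}
  P=e^{-(\lambda,\mu,\nu)}\Delta_H,\qquad S=P/Q\in\ZZ[\Lambda][[t]].
\end{equation*}
By Lemma~\ref{lem:extract}, $[e^0t^j]S$ is the multiplicity of
$V_{H,(\lambda,\mu,\nu)}$ in $\Sym^jV$. This is $g_{\lambda,\mu,\nu}$ for
$j=k$, and the action of the center shows that it is zero for $j\neq k$. The
operator $E$ extends termwise to power series in $t$, and the proof of
\eqref{eq:halving} applies unchanged. Hence
$g_{\lambda,\mu,\nu}=\CT P_n$ for $n=\lfloor\log_2k\rfloor+1$.

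All exponents of $K$, of $\Delta_H$ and of their partial products have norm
at most $d^3$. Both polynomials therefore have $d^{O(d)}$ terms and can be
expanded, one factor at a time, in time $d^{O(d)}$. We apply
Lemma~\ref{lem:size} with $r=3d$, $s=D=d^3$ and $\|P\|_1\leq2^{3d^2}$. It
shows that $P_0,\dots,P_n$ have $d^{O(d)}$ terms each, with exponents and
coefficients of $O(d^3\log k)$ bits. The coefficients of $K$ have $O(d^3)$
bits, so each of the $n$ steps \eqref{eq:iteration} costs $d^{O(d)}\log k$
bit operations.
\end{IEEEproof}

\end{document}
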